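\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}

\title{The generic Newton polygons of Witt coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

{\bf Abstract. }The Hodge bound of Liu and Wei for $L$-functions of
Witt coverings is complemented by an upper bound of optimal order,
valid for generic coverings in every dimension and characteristic.
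The slope stability theorem of Davis, Wan and Xiao is extended to
generic towers over the two-dimensional torus, for every Newton
polygon and every prime that admit a non-degenerate polynomial.

\section{Introduction}
We first fix the notation and recall the theorem to be sharpened.

Let $q=p^a$ be a power of a prime $p$. A Witt vector
$f\in W_m(\F_q[x_1^{\pm1},\cdots,x_n^{\pm1}])$ has a unique expansion
$$f=\sum_{i=0}^{m-1}\sum_{u\in\Z^n}V^i[a_{iu}x^u],\qquad a_{iu}\in\F_q,$$
where $V$ is the shift and $[\ ]$ is the Teichm\"uller map. It defines
a $\Z/p^m$-covering of the $n$-dimensional torus. For a character
$\psi$ of $W_m(\F_p)$ of order $p^m$, the associated $L$-function is
$$L_f(s)=\exp\Big((-1)^{n-1}\sum_{k\geq1}\frac{s^k}{k}
\sum_{x\in(\F_{q^k}^\times)^n}
\psi\big({\rm Tr}_{W_m(\F_{q^k})/W_m(\F_p)}f(x)\big)\Big).$$
Let $\Delta_\infty(f)$ be the convex hull of $0$ and the points
$p^{m-1-i}u$ with $a_{iu}\neq0$. One calls $f$ non-degenerate if
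$\Delta_\infty(f)$ has dimension $n$ and if, for each of its faces
$\Theta$ not containing $0$, the polynomials
$$f_j^\Theta=\sum_{i=0}^{m-1}\ \sum_{p^{m-1-i}u\in\Theta}
u_j\,(a_{iu}x^u)^{p^{m-1-i}},\qquad j=1,\cdots,n,$$
have no common zero in $(\overline{\F}_p^\times)^n$.

The polytopes $\Delta$ and $\Gamma$ below are rational, have dimension
$n$, and contain $0$. We write $L(\Delta)$ for the set of lattice
points in the cone spanned by $\Delta$, and
$\deg_\Delta(u)=\min\{c\geq0:u\in c\Delta\}$. The least common
denominator of the values of $\deg_\Delta$ on $L(\Delta)$ is denoted
by $D(\Delta)$. If $\Delta$ is a lattice polytope, its Hodge slopes
are the $n!\Vol(\Delta)$ numbers $h_i\in[0,n]$ defined by
$$\sum_iz^{h_i}=(1-z)^n\sum_{u\in L(\Delta)}z^{\deg_\Delta(u)}.$$
Its Hodge polygon is the convex polygon starting at $(0,0)$ with these
slopes. The slopes of $L_f$ are the $q$-orders $\lambda_i$ of its
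reciprocal roots, and they define its Newton polygon in the same way.

\begin{theorem}[Liu--Wei {\cite[Theorem 1.3]{LW}}]\label{LW}
For non-degenerate $f$, the function $L_f$ is a polynomial of degree
$n!\Vol(\Delta_\infty(f))$. Its Newton polygon lies on or above the
Hodge polygon of $\Delta_\infty(f)$, and the two have the same
endpoints.
\end{theorem}

We denote by $\gap(f)$ the largest vertical distance between these two
polygons. Theorem \ref{LW} allows it to be as large as a constant
times $\deg L_f$. Our aim is to find its true size.

Put $N=p^{m-1}$, and suppose that $N\Delta$ is a lattice polytope. The
Witt vectors of length $m$ over $\overline{\F}_p$ with
$\Delta_\infty(f)\subset N\Delta$ form an affine space $\cA_m(\Delta)$,
with coordinates $a_{iu}$, $u\in p^i\Delta\cap\Z^n$. Those which are
non-degenerate with $\Delta_\infty(f)=N\Delta$ form a Zariski open
subset $\cN_m(\Delta)$.

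The main case is the one in which $\Delta$ is itself a lattice
polytope. Then $\cN_m(\Delta)$ is empty if $p\mid D(\Delta)$, and is
non-empty for all large $m$ otherwise (Lemma \ref{nondeg}). A Laurent
polynomial $g=\sum_{u\in\Delta}a_ux^u$ gives the Witt vectors
$$g_m=\sum_u[a_ux^u]\in\cA_m(\Delta),\qquad m=1,2,\cdots,$$
which define a $\Z_p$-tower. They lie in $\cN_m(\Delta)$ when
$g\in\cN_1(\Delta)$.

For $f\in\cN_m(\Delta)$ both polygons have width and height of order
$N^n$. Our first result says that the generic gap is smaller by a
factor $N^2$.

\begin{theorem}\label{main}
Let $\Delta$ be a lattice polytope.
\begin{enumerate}
\item[(i)] There is a constant $C$, depending only on $\Delta$, such
that for every $p$ and every $m\geq1$ the inequality
$$\gap(f)\leq C\,p^{(n-2)(m-1)}$$
holds on a dense open subset of $\cN_m(\Delta)$. If $n\leq3$, or if
$p$ is outside a finite set depending on $\Delta$, it also holds for
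$f=g_m$, for all $g$ in a dense open subset of $\cN_1(\Delta)$.
\item[(ii)] If $p\not\equiv1\pmod{D(\Delta)}$, there is a constant
$c>0$, depending on $\Delta$ and $p$, such that
$$\gap(f)\geq c\,p^{(n-2)(m-1)}$$
for all large $m$ and every $f\in\cN_m(\Delta)$.
\end{enumerate}
\end{theorem}

Thus the exponent in (i) is optimal in every dimension. It follows from
(i) that the generic slopes obey a limit law which depends on neither
$\Delta$ nor $p$.

\begin{corollary}\label{equi}
If $f\in\cN_m(\Delta)$ satisfies the inequality of Theorem
\ref{main}(i), then, uniformly in $y$,
$$\frac{\#\{i:\lambda_i\leq y\}}{\deg L_f}
=\Vol\{x\in[0,1]^n:x_1+\cdots+x_n\leq y\}+O_\Delta(p^{1-m}).$$
\end{corollary}

One would like to have (i) for every non-degenerate $f$. This is
false: the gap can be of the order of the degree.

\begin{prop}\label{example}
Let $\Delta$ be the triangle with vertices $(0,0),(1,0),(1,p)$, and let
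$m\geq2$. Then $f=[x_1]+[x_1x_2^p]+V^{m-1}[x_1^Nx_2]$ lies in
$\cN_m(\Delta)$, and $\gap(f)\geq cN^2$ for all large $m$, with $c>0$
depending only on $p$.
\end{prop}

Our second result treats arbitrary dilations, at the price of a weaker
error term.

\begin{theorem}\label{dilate}
For every lattice polytope $\Gamma$ there is a constant $C$ with the
following property. Let $p$ be a prime, let $m,b\geq1$ be integers, and
let $M\in\{1,p,\cdots,p^{m-1}\}$. Then
$$\gap(f)\leq C\,b^n\Big(\frac Mb+\frac1{M^2}\Big)$$
on a dense open subset of the space of non-degenerate $f$ of length $m$
with $\Delta_\infty(f)=b\Gamma$. In particular, for fixed $p$, the
generic gap is $o(\deg L_f)$ when $m$ and $b$ both tend to infinity.
\end{theorem}

Our third result gives an exact rule for the slopes when $n=2$. We say
that $g\in\cN_1(\Delta)$ is stable from level $r$ if, for every
$m\geq r$, the slopes of $L_{g_m}$, counted with multiplicity, are
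$$\frac{\lambda+j_1+j_2}{p^{m-r}},\qquad
\lambda\text{ a slope of }L_{g_r},\quad 0\leq j_1,j_2<p^{m-r}.$$

\begin{theorem}\label{stable}
Let $\Delta$ be a lattice polygon in $\mathbb{R}^2$.
\begin{enumerate}
\item[(i)] If $g\in\cN_1(\Delta)$ and $\gap(g_r)<(r-1)/8$, then $g$ is
stable from level $r$. Conversely, if $g$ is stable from some level,
then the sequence $\gap(g_m)$ is bounded.
\item[(ii)] There is an integer $r$, depending only on $\Delta$, such
that for every prime $p\nmid D(\Delta)$, all $g$ in a non-empty Zariski
open subset of $\cN_1(\Delta)$ are stable from level $r$.
\end{enumerate}
\end{theorem}

In (ii) a single open set serves all levels. Two questions are left
open. We do not know whether every $g\in\cN_1(\Delta)$ is stable when
$n=2$. And the open set in Theorem \ref{main}(i) depends on $m$, so for
$n\geq3$ we obtain no statement about a whole tower over a fixed finite
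field.

For $m=1$, Theorem \ref{LW} is due to Adolphson and Sperber \cite{AS}.
Wan \cite{W1,W2} proved that the generic gap vanishes for $m=1$ when
$p\equiv1$ modulo a suitable integer depending on $\Delta$. Liu and Wan
\cite{LWa} showed that $\gap(g_1)=0$ implies $\gap(g_m)=0$ for all $m$.
Davis, Wan and Xiao \cite{DWX} proved slope stability for polynomials
in one variable, and Kosters--Zhu \cite{KZ} and Kramer-Miller--Upton
\cite{KU} treated more general towers of curves. For non-ordinary
towers in several variables, the closest earlier results concern
special polytopes and restrict $p$. Zhu \cite{Zh} found the generic
slopes for rectangles and large $p$. Ren \cite{R1,R2} located
infinitely many points of the generic Newton polygon of the Fredholm
determinant for certain right triangles, and for parallelotopes when
$p$ is large. For the other limit, $m=1$ and $p\to\infty$, see
\cite{R3}.

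The proofs use Dwork's method in the form given in \cite{LW}. Splitting
the Dwork matrix by a convex function goes back to Wan's decomposition
theorems \cite{W1,W2}; see also \cite{Le,R3}. Here the splitting is
realized as a degeneration, to which we apply a form of the
Grothendieck--Katz specialization theorem \cite{Ka}. Theorem
\ref{main}(ii) rests on the integrality that underlies Ren's improved
Hodge polygon. The main new tool is a formula for the gap as a sum of
elementary divisors over a skew valuation ring. In dimension two, one
large elementary divisor reproduces itself at every $p$-adic scale, and
each scale adds a fixed amount to the gap. This leads from Theorem
\ref{main} to Theorem \ref{stable}.

\section{The elementary divisors of a Dwork matrix}
We shall express the difference between Newton and Hodge slopes by
elementary divisors, and deduce that it is semicontinuous.

Fix $\Delta$, and write $\deg=\deg_\Delta$ and $D=D(\Delta)$. Let $e$
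be a positive multiple of $(p-1)D$. Let $\cO_0$ be a complete discrete
valuation ring, of either characteristic, with residue field $\F_p$ and
uniformizer $\varpi$. We normalize the valuation by $\val(\varpi)=1/e$,
and write $\tau^y=\varpi^{ey}$ for $y\in e^{-1}\Z$. Put
$\cO=W(\F_q)\otimes_{\Z_p}\cO_0$, and let $\sigma$ be its Frobenius
automorphism over $\cO_0$.

A {\it Dwork matrix} is a matrix $A=(A_{wu})_{w,u\in L(\Delta)}$ over
$\cO$ with $\val(A_{wu})\geq\deg(w)$. It acts on column vectors whose
entries tend to $0$. Its {\it slopes} are the numbers $\val(\alpha)/a$,
where $\alpha$ runs over the reciprocal roots of
$\det(1-s(\sigma^{-1}\circ A)^a)$. With $x_+=\max(x,0)$, we put
$$\delta_A(y)=\sum_{u\in L(\Delta)}(y-\deg u)_+
-\sum_{\lambda\text{ slope of }A}(y-\lambda)_+ .$$
This continuous function determines the slopes.

Let $\cO((F))$ be the ring of twisted Laurent series, with
$Fb=\sigma(b)F$, and let $S$ be its $\varpi$-adic completion. The
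element $\varpi$ is central, and $S/\varpi=\F_q((F))$ is a skew field.
So each non-zero element of $S$ is a unit times a power of $\varpi$. By
Gaussian elimination, each square matrix over $S$ is equivalent to a
diagonal one. The valuations of its diagonal entries, the elementary
divisors, are determined by the cokernel.

In the rest of this section $y\geq0$ and $t,T>0$ lie in $e^{-1}\Z$.
Define a matrix over $S$ by
$$K_y={\rm diag}\big(\tau^{-\min(\deg w,\,y)}\big)\,(A-\tau^yF),$$
and let $K_y^{(T)}$ be its square submatrix on the indices of degree
$<y+T$. If $\deg w\geq y+t$, the row $w$ of $K_y$ is congruent modulo
$\tau^t$ to the row $w$ of the scalar matrix $-F$. Therefore the number
$$\nu_A(y,t)=\#\{\text{elementary divisors of }K_y^{(T)}
\text{ of valuation}\geq t\}$$
is the same for all $T\geq t$. It depends only on $K_y$ modulo
$\tau^t$, and it is non-increasing in $t$.

\begin{prop}\label{formula}
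We have
$$\delta_A(y)=\frac1e\sum_{t\in e^{-1}\Z,\ t>0}\nu_A(y,t).$$
In particular, $\delta_A(y)\geq t\,\nu_A(y,t)$ for every $t$.
\end{prop}
{\it Proof. }Let $\Lambda$ be the $\varpi$-adic completion of the
commutative ring $\cO_0((s))$. Let $S$ act on
$\cO\otimes_{\cO_0}\Lambda\cong\Lambda^a$, with $\cO$ acting by
multiplication and $F$ acting as $s\sigma$. Invertible matrices over
$S$ become invertible matrices over $\Lambda$. So the valuation of the
$\Lambda$-determinant of $K_y^{(T)}$ is $a$ times the sum $\Sigma_T$ of
the valuations of its elementary divisors.

Let $A^{(T)}$ be the corresponding submatrix of $A$. Then
$A^{(T)}-\tau^yF$ acts as
$$-\tau^ys\sigma\circ(1-\tau^{-y}s^{-1}\,\sigma^{-1}\circ A^{(T)}).$$
The valuations of the non-zero eigenvalues $\alpha$ of the
$\cO_0$-linear map $\sigma^{-1}\circ A^{(T)}$ are the slopes of
$A^{(T)}$, each taken $a$ times. Moreover
$\val(1-\tau^{-y}s^{-1}\alpha)=-(y-\val\alpha)_+$. Hence
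$$\Sigma_T=\sum_u(y-\deg u)_+
-\sum_{\lambda\text{ slope of }A^{(T)}}(y-\lambda)_+ .$$
As $T\to\infty$, the Fredholm determinants attached to $A^{(T)}$
converge to the one attached to $A$, uniformly on bounded discs. So
$\Sigma_T=\delta_A(y)$ for large $T$. If also $T>\delta_A(y)$, all the
elementary divisors have valuation $<T$, and $\Sigma_T$ is the
right-hand side of the formula. The proposition is proved.

\begin{prop}\label{semi}
Let $P$ be the perfection of the coordinate ring of an affine space
over $\F_p$. Let $A$ be a matrix over $W(P)\otimes_{\Z_p}\cO_0$ whose
row $w$ is divisible by $\tau^{\deg w}$. For given $y$ and $c$, the
$\overline{\F}_p$-points at which $\delta_A(y)\leq c$ form a Zariski
open set.
\end{prop}
{\it Proof. }Fix $t>c$ and put $z=\sum_{t'\leq t}\nu_A(y,t')$. If
$z\leq ec$, then $\nu_A(y,t)=0$. So, by Proposition \ref{formula}, the
condition $\delta_A(y)\leq c$ is equivalent to
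$z\leq z_0:=\lfloor ec\rfloor$.

At a given point, let $H$ be the cokernel of $K_y^{(t)}$ on column
vectors over $(\cO/\tau^t)[[F]]$. It is a right module, and $z$ is its
length over $S$ after $F$ is inverted. The quotients
$\varpi^iH/\varpi^{i+1}H$ are finitely generated over $\F_q[[F]]$. Each
is the sum of a free module and a finite one, and their ranks add up to
$z$. By the snake lemma, the $\cO$-length $l_k$ of $H/HF^k$ satisfies
$$kz\leq l_k\leq kz+O(1).$$
Thus $z\leq z_0$ if and only if $l_k<k(z_0+1)$ for some $k$.

Now $l_k$ is the length of the cokernel of a finite matrix over
$\cO/\tau^t$. Its entries are the images under powers of $\sigma^{-1}$
of the coefficients of the entries of $K_y^{(t)}$. Adjoin the columns
of $\tau^tI$ to this matrix. Then $l_k/e$ is the least valuation of a
maximal minor. Each minor is the value of an element
$\sum_i[x_i]\varpi^i$ with $x_i\in P$, so an upper bound for $l_k$ is
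an open condition. The proposition is proved.

\section{The gap of the $L$-function}
In this section we relate $\gap(f)$ to a Dwork matrix, and prove
Theorem \ref{main}(ii) and Proposition \ref{example}.

Let $E(x)=\exp(\sum_{l\geq0}x^{p^l}/p^l)=\sum_kE_kx^k\in\Z_p[[x]]$ be
the Artin--Hasse series. We put $E_k=0$ unless $k$ is a non-negative
integer. In \cite[\S2]{LW} the character $\psi$ determines uniformizers
$\pi_l$ of $\Z_p[\mu_{p^l}]$ for $1\leq l\leq m$. We write $\pi=\pi_m$,
and take $\cO_0=\Z_p[\varpi]$ with $\varpi^{e/(p-1)}=\pi$. Then
$$\tau=\pi^{p-1},\qquad\val(\pi_{m-i})=\frac{p^i}{p-1},\qquad\val(p)=N.$$
For $f\in\cA_m(\Delta)$ put
$$E_f=\prod_{i,u}E(\pi_{m-i}[a_{iu}]x^u)=\sum_uc_ux^u .$$
We have $c_u\in W(\F_q)[\pi]$ and $\val(c_u)\geq\deg(u)/(p-1)$, and
$c_u=0$ for $u\notin L(\Delta)$. Let $\psi_p$ be the operator
$\sum b_ux^u\mapsto\sum b_{pu}x^u$. In the basis $X^u=\pi^{\deg u}x^u$,
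the operator $\psi_p\circ E_f$ has the matrix
$$A_{wu}=c_{pw-u}\,\pi^{\deg u-\deg w}.$$
This is a Dwork matrix, since $\deg(pw-u)+\deg u\geq p\deg w$. We write
$\delta_f$ and $\nu_f$ for $\delta_A$ and $\nu_A$. The function
$\delta_f$ does not depend on $e$, and Proposition \ref{semi} applies
to the family $\cA_m(\Delta)$. The trace formula
\cite[Proposition 4.2]{LW} states that
$$L_f(s)=\prod_{i=0}^n
\det\big(1-q^is(\sigma^{-1}\circ A)^a\big)^{(-1)^i\binom ni}.$$

For $f\in\cN_m(\Delta)$, let $h_i$ be the Hodge slopes of $N\Delta$ and
$\lambda_i$ the slopes of $L_f$. Put
$$\varepsilon_f(y)=\sum_i\big((y-Nh_i)_+-(y-N\lambda_i)_+\big).$$
For $\beta\in\Z_{\geq0}^n$, we write $|\beta|$ for the sum of its
coordinates.

\begin{lemma}\label{gap}
Let $f\in\cN_m(\Delta)$. The function $\varepsilon_f$ is non-negative,
vanishes outside $(0,nN)$, and has maximum $N\gap(f)$. The slopes of
$A$ are the numbers $N(\lambda_i+|\beta|)$, and
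$$\delta_f(y)=\sum_{\beta\in\Z_{\geq0}^n}\varepsilon_f(y-N|\beta|).$$
In particular $\varepsilon_f\leq\delta_f$, with equality for $y\leq N$.
\end{lemma}
{\it Proof. }The function $\sum_i(y-h_i)_+$ is the Legendre transform
of the Hodge polygon, and likewise for the Newton polygon. The Legendre
transform reverses order and preserves uniform distance. So the first
statement follows from Theorem \ref{LW}. Inverting the trace formula
gives
$\det(1-s(\sigma^{-1}\circ A)^a)=\prod_\beta L_f(q^{|\beta|}s)$, which
yields the slopes of $A$. By the definition of the Hodge slopes, the
degrees of the points of $L(\Delta)$ are the numbers $N(h_i+|\beta|)$.
The lemma follows.

\medskip
A facet $\Theta\not\ni0$ of a lattice polytope $\Delta$ has an equation
$\ell_\Theta(u)=D_\Theta$, where $\ell_\Theta$ is a primitive integral
linear form and $D_\Theta$ is a positive integer. On the cone over
$\Theta$ we have $\deg=\ell_\Theta/D_\Theta$. So $D$ is the least
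common multiple of the $D_\Theta$.

We now prove Theorem \ref{main}(ii). By Lemma \ref{nondeg} below we may
assume $p\nmid D$. Choose $\Theta$ with $D_\Theta\nmid p-1$, and put
$b=1/D_\Theta$, so that $pb\not\equiv b\pmod\Z$. Take $e=2(p-1)D$ and
$j=\lfloor N/2\rfloor$. Let $y$ be one of the two numbers $b+j\pm1/e$.
Neither lies in $D^{-1}\Z$, and both are less than $N$ when $N$ is
large.

Modulo $\varpi$, the matrix $K_y^{(1/e)}$ is $(\tau^{-\deg w}A_{wu})$,
indexed by the points of degree $<y$. Its entry $(w,u)$ is non-zero
only if $(p-1)\val(c_{pw-u})=p\deg w-\deg u$. The left side is an
integer, so $\deg u\equiv p\deg w\pmod\Z$. Thus the rows of degree
$\equiv b$ meet only the columns of degree $\equiv pb$. The converse
holds too, as $p\nmid D$. If $n_b(y)$ denotes the number of points of
degree $<y$ and $\equiv b\pmod\Z$, we get
$$\nu_f(y,1/e)\geq|n_b(y)-n_{pb}(y)|.$$
The number $n_{pb}(y)$ is the same for the two choices of $y$. The two
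values of $n_b(y)$ differ by at least the number of lattice points in
$(b+j)\Theta$, which is $\gg j^{n-1}$ for large $j$. So, for one of the
two choices, Proposition \ref{formula} and Lemma \ref{gap} give
$N\gap(f)\geq\delta_f(y)\gg N^{n-1}$. Theorem \ref{main}(ii) is proved.

\medskip
We next prove Proposition \ref{example}. On the edge $\Theta$ of
$N\Delta$ opposite to $0$, we have $f_2^\Theta=x_1^Nx_2$. At each of
its two vertices, the first polynomial of the system is a non-zero
monomial. So $f\in\cN_m(\Delta)$.

Here $\deg u=u_1$. Suppose $p\nmid u_2$. If $w_1<N/p$, the monomial
$x_1^Nx_2$ does not contribute to $c_{pw-u}$, and so $c_{pw-u}=0$.
Hence the column $u$ of $A$ is divisible by $\tau^{N/p}$. Take $e$
divisible by $4$, and put $t=N/4p$ and $y=2t$. If moreover $u_1\leq t$,
the column $u$ of $K_y$ vanishes modulo $\tau^t$. Therefore
$$N\gap(f)\geq\delta_f(y)\geq t\,\nu_f(y,t)
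\geq t\sum_{1\leq j\leq t}(p-1)j\gg N^3 .$$
The proposition is proved.

\section{The degeneration along a fan}
We shall bound $\delta_f$ from above by degenerating the Dwork matrix
to one whose slopes can be computed.

All fans are rational, and have as support the cone spanned by
$\Delta$. We call a fan {\it projective} if there is a function
$\kappa$, linear on each of its cones, such that
$$\kappa(u_1+\cdots+u_k)\leq\kappa(u_1)+\cdots+\kappa(u_k),$$
with equality only when $u_1,\cdots,u_k$ lie in a common cone. We may
take $\kappa$ to be integer valued on $L(\Delta)$.

An {\it admissible fan} is a projective simplicial fan, together with a
lattice point $v_\rho$ and an integer $0\leq i_\rho\leq m-1$ for each
ray $\rho$, such that
\begin{enumerate}
\item[(a)] $v_\rho$ spans $\rho$, and $\deg(v_\rho)\leq p^{i_\rho}$;
\item[(b)] the $v_\rho$ lying in any one cone are linearly independent
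modulo $p$.
\end{enumerate}
Given such a fan, let $\wt$ be the function which is linear on each
cone and satisfies $\wt(v_\rho)=p^{i_\rho}$. Put
$\eta=n\max_\rho p^{i_\rho}$ and
$$\Omega(y)=\sum_{u\in L(\Delta)}\big((y-\deg u)_+-(y-\wt u)_+\big)
+\eta\,\#\{u\in L(\Delta):|\wt u-y|<\eta\}.$$
For $\xi\in\overline{\F}_p^\times$ put
$$f_\xi=\sum_\rho V^{i_\rho}[\xi^{\kappa(v_\rho)}x^{v_\rho}]
\in\cA_m(\Delta).$$

\begin{prop}\label{fan}
There is an open subset $U$ of $\cA_m(\Delta)$, containing $f_\xi$ for
all but finitely many $\xi$, such that every $f\in U\cap\cN_m(\Delta)$
satisfies
$$N\gap(f)\leq1+\sup_{0\leq y\leq nN}\Omega(y).$$
\end{prop}

We need the following lemma. It is a matrix form of Stickelberger's
theorem for Gauss sums of $p$-power order (compare \cite{Bl,Li}), and
we include a proof.

\begin{lemma}\label{minor}
Let $0\leq d_1,\cdots,d_k\leq p-1$ be integers. Let $I$ be a finite
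subset of $\Z_{\geq0}^k$ which is stable under lowering a positive
coordinate by $1$. Then
$$\det\Big(\prod_{j=1}^kE_{d_j+p\beta_j-\beta'_j}\Big)_{\beta,\beta'\in I}
\in\Z_p^\times .$$
\end{lemma}
{\it Proof. }We work modulo $p$. First let $k=1$ and $d=d_1$. Then
$(E_{d+p\beta-\beta'})$ is the matrix of the map
$$\phi:\F_p[x]\to\F_p[[x]],\qquad b\mapsto\psi_p(x^{-d}E(x)b).$$
Let $\theta=x\,d/dx$. From $\psi_p\theta=0$ and
$\theta E=(x+x^p+\cdots)E$ we get
$$\phi((\theta-d+x)b)=-(x+x^p+\cdots)\phi(b).$$
The constant term of $\phi(1)$ is $1/d!$. So $(\theta-d+x)^l1$ is monic
of degree $l$, and its image vanishes to order exactly $l$. Thus all
leading principal minors are non-zero. Consequently the matrix is the
product of a lower and an upper triangular matrix, both with non-zero
diagonal entries.

For general $k$, take the tensor product of these factorizations. By
the hypothesis on $I$, it restricts to a triangular factorization of
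the submatrix on $I$. The lemma is proved.

\medskip
We now prove Proposition \ref{fan}. Let $A$ be the Dwork matrix of
$f_\xi$. Replacing the basis vectors $X^u$ by $[\xi]^{\kappa(u)}X^u$
turns $\sigma^{-1}\circ A$ into $\sigma^{-1}\circ A'(\xi)$, where
$$A'(\xi)_{wu}=[\xi]^{\kappa(u)-p\kappa(w)}A_{wu}.$$
So $A'(\xi)$ has the same slopes as $A$. Its entry $(w,u)$ is a sum
over the families of integers $k_\rho\geq0$ with
$u+\sum k_\rho v_\rho=pw$. In such a term $[\xi]$ has the exponent
$$\kappa(u)+\sum_\rho k_\rho\kappa(v_\rho)-\kappa(pw)\geq0 .$$
Thus $A'(\xi)$ is a family of Dwork matrices on the whole $\xi$-line.
The exponent is zero exactly when $u$ and all $v_\rho$ with $k_\rho>0$
lie in the smallest cone containing $w$. Hence $A'(0)$ is block
triangular. It has one diagonal block for each cone $\gamma$, indexed
by the lattice points in the relative interior of $\gamma$. As $A'(0)$
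has entries in $\cO_0$, its slopes are the valuations of its
eigenvalues.

We compute them. The zero cone gives the slope $0$. Let $\gamma$ have
generators $v_1,\cdots,v_k$, with integers $i_1,\cdots,i_k$. We
identify a point of $\gamma$ with its coordinate vector in this basis.
An interior lattice point is uniquely $c+\beta$, with $c\in(0,1]^k$ and
$\beta\in\Z_{\geq0}^k$. By (b), the vectors $c$ that occur represent a
finite group of order prime to $p$. They are therefore permuted by the
map $c\mapsto c'$ defined by $c'\equiv pc\pmod{\Z^k}$. The coordinates
of $d=pc-c'$ lie between $0$ and $p-1$.

Within the block, the row $c+\beta$ meets only the columns $c'+\beta'$.
Extend the scalars and pass to the basis
$\prod_j(\pi_{m-i_j}x^{v_j})^{c_j+\beta_j}$, which does not change
principal minors. The entry becomes
$$\prod_j\pi_{m-i_j}^{(p-1)(c_j+\beta_j)}\cdot
\prod_jE_{d_j+p\beta_j-\beta'_j},$$
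and the first factor has valuation $\wt(c)+\wt(\beta)$. Call this
matrix, indexed by $\beta$ and $\beta'$, $M_c$.

An orbit $c^{(1)},\cdots,c^{(l)}$ of $c\mapsto c'$ contributes the
factor $\det(1-s^lM_{c^{(1)}}\cdots M_{c^{(l)}})$ to the Fredholm
determinant. By the Cauchy--Binet formula, each of its coefficients is,
up to sign, a sum of products $\prod_j\det M_{c^{(j)}}[I_j,I_{j+1}]$.
Here $I_1,\cdots,I_l,I_{l+1}=I_1$ are index sets of one given size.
Such a product has valuation at least
$$\sum_j\sum_{\beta\in I_j}\big(\wt(c^{(j)})+\wt(\beta)\big).$$
Suppose the size is that of a set $I=\{\beta:\wt(\beta)\leq x\}$. Then
this bound is smallest only when every $I_j$ equals $I$, and in that
case it is attained, by Lemma \ref{minor}. This determines the Newton
polygon of the factor. Its slopes are the numbers
$$\wt(\beta)+\frac1l\sum_{j=1}^l\wt(c^{(j)}),
\qquad\beta\in\Z_{\geq0}^k,$$
each with multiplicity $l$.

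In other words, $L(\Delta)$ is partitioned into the finite sets
$\{c^{(1)}+\beta,\cdots,c^{(l)}+\beta\}$, and the slopes of $A'(0)$ are
obtained by replacing $\wt$ on each set by its mean $\lambda$. On one
set the values of $\wt$ differ by less than $\eta$. The sum of
$(y-\wt u)_+-(y-\lambda)_+$ over the set is zero if these values all
lie on one side of $y$. Otherwise every $u$ in the set has
$|\wt u-y|<\eta$, and every term is less than $\eta$. Hence
$$\delta_{A'(0)}(y)\leq\Omega(y).$$

Choose $e\geq n!\Vol(N\Delta)$. Let $U$ be the set of
$f\in\cA_m(\Delta)$ such that $\delta_f(y)\leq\Omega(y)$ for all
$y\in e^{-1}\Z\cap[0,nN]$. It is open by Proposition \ref{semi}. The
same proposition, applied to $A'(\xi)$, shows that $U$ contains $f_\xi$
for all but finitely many $\xi$. For $f\in U\cap\cN_m(\Delta)$ we have
$\varepsilon_f\leq\delta_f$, and $\varepsilon_f$ changes by at most $1$
on an interval of length $1/e$. The proposition now follows from Lemma
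\ref{gap}.

\section{The generic Newton polygon}
In this section we construct admissible fans, and prove Theorem
\ref{main}(i), Corollary \ref{equi} and Theorem \ref{dilate}.

The cones over the faces of $\Delta$ not containing $0$ form the face
fan. It is projective, as the function $\deg$ shows. We use the
following standard facts \cite[\S11.1]{CLS}. A star subdivision of a
projective fan is projective. Star subdivisions along all the rays make
a fan simplicial. Any fan can be made unimodular by finitely many star
subdivisions.

Let $\Delta$ be a lattice polytope. Star subdivisions of the face fan
at all the lattice points of degree $1$ give a projective simplicial
fan $\Sigma_0$, whose rays are spanned by these points. Take these
points as the $v_\rho$, and put $i_\rho=0$. Then $\Sigma_0$ is
admissible for all but finitely many $p$.

If $n\leq3$, it is admissible for every $p\nmid D$. Indeed, a lattice
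simplex of dimension $\leq2$ with no lattice points other than its
vertices is unimodular. So a maximal cone of $\Sigma_0$ over the facet
$\Theta$ has determinant $\pm D_\Theta$. For the remaining primes we
make use of the higher Witt coordinates.

\begin{lemma}\label{goodfan}
Let $\Delta$ be a lattice polytope and $p\nmid D$. There is a
refinement of $\Sigma_0$, with data $v_\rho,i_\rho$ satisfying
$\deg(v_\rho)=p^{i_\rho}$, which is admissible for all
$m>\max_\rho i_\rho$.
\end{lemma}
{\it Proof. }We may assume $n\geq2$. Let $\gamma$ be a cone of
$\Sigma_0$ of dimension $\geq2$, and extend $\deg$ linearly to its
span. Choose a lattice vector $z_\gamma$ of degree $0$ in this span
which lies in the span of no proper face of $\gamma$. Let $b_\gamma$ be
the sum of $z_\gamma$ and $p^k$ times the sum of the generators of
$\gamma$. For large $k$ it lies in the relative interior of $\gamma$.
Star subdivisions at the $b_\gamma$, in order of decreasing dimension,
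give a barycentric subdivision. Its maximal cones are spanned by
$v,b_{\gamma_2},\cdots,b_{\gamma_n}$, where
$\gamma_1\subset\cdots\subset\gamma_n$ is a complete flag of $\Sigma_0$
and $v$ is the generator of $\gamma_1$.

Let $\gamma_n$ lie over the facet $\Theta$. The vectors
$z_{\gamma_2},\cdots,z_{\gamma_n}$ are independent and are killed by
$\ell_\Theta$. So
$\det(z_{\gamma_2},\cdots,z_{\gamma_n},\,\cdot\,)=c\,\ell_\Theta$ for
an integer $c\neq0$. Take $k>\ord_p(c)$ for all flags. Then the form
$c^{-1}\det(b_{\gamma_2},\cdots,b_{\gamma_n},\,\cdot\,)$ is
$p$-integral and congruent to $\ell_\Theta$ modulo $p$. Therefore
$\ell_\Theta\equiv0\pmod p$ on all lattice points in the span of
$b_{\gamma_2},\cdots,b_{\gamma_n}$.

The cones spanned by vectors $b_\gamma$ alone form a subcomplex. Make
them unimodular by star subdivisions at points of this subcomplex,
carried out in the whole fan. Each maximal cone is now spanned by one
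old generator $v$ and $n-1$ new primitive generators. The new ones are
independent modulo $p$ and are killed by $\ell_\Theta$ modulo $p$,
while $\ell_\Theta(v)=D_\Theta$ is prime to $p$. So (b) holds.

It remains to adjust the degrees. Let $b$ be a new generator. It lies
in the relative interior of a cone of $\Sigma_0$, with generators
$v_1,\cdots,v_l$, and $\deg(Db)\in p\Z$. For $r\geq1$ we can choose
integers $k_j$ such that
$$b^*=Db+p(k_1v_1+\cdots+k_lv_l)$$
has degree $p^r$ and lies at a distance from $p^rb/\deg(b)$ which is
bounded independently of $r$. Replace each $b$ by $b^*$, and put
$i_\rho=r$ on the new rays. Condition (b) is kept, as
$b^*\equiv Db\pmod p$. For large $r$, each ray has moved arbitrarily
little within the relative interior of its cone of $\Sigma_0$. So we
still have a simplicial refinement of $\Sigma_0$. It is still
projective, since this amounts to finitely many strict inequalities.
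The lemma is proved.

\begin{lemma}\label{nondeg}
The set $\cN_m(\Delta)$ is open in $\cA_m(\Delta)$. Let $\Delta$ be a
lattice polytope. If $p\mid D$, then $\cN_m(\Delta)$ is empty. If an
admissible fan refines the face fan and has $\deg(v_\rho)=p^{i_\rho}$
for all $\rho$, then $f_\xi\in\cN_m(\Delta)$ for all but finitely many
$\xi$.
\end{lemma}
{\it Proof. }For a facet $\Theta\not\ni0$ of $\Delta$, the polynomials
$f_j^{N\Theta}$ are sections of an ample line bundle on the projective
toric variety of $N\Theta$, which has dimension $n-1$. We have
$f\in\cN_m(\Delta)$ exactly when, for each such facet, these sections
have no common zero. This is an open condition. If $\Delta$ is a
lattice polytope and $p\mid D_\Theta$, the coefficients of
$\ell_\Theta$ give a non-trivial linear relation among the $n$
sections. They then have a common zero.

For the last statement it suffices, by openness, to treat the case in
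which $\xi$ is an indeterminate. Extend $\ord_\xi$ to an algebraic
closure of $\F_p(\xi)$. For a face $\Theta\not\ni0$ of $\Delta$, the
system is
$$\sum_\rho v_\rho\,(\xi^{\kappa(v_\rho)}x^{v_\rho})^{N/p^{i_\rho}}=0,$$
summed over the rays that meet $\Theta$. The order of the scalar
multiplying $v_\rho$ is $N$ times the value of the function
$\kappa+\langle\ord_\xi x,\cdot\rangle$ at $v_\rho/p^{i_\rho}$. These
points are the vertices of the triangulation of $\Theta$ cut out by the
fan. By the defining property of $\kappa$, those at which the function
is minimal lie in one cone. By (b), the terms of least order cannot
cancel. The lemma is proved.

\medskip
We now prove Theorem \ref{main}(i). We may assume $p\nmid D$. Use
$\Sigma_0$ if it is admissible, and otherwise the fan of Lemma
\ref{goodfan}. The second case concerns finitely many $p$, so $\eta$ is
bounded in terms of $\Delta$. It leaves out finitely many pairs
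$(p,m)$, for which the bound $\gap(f)\leq n\deg L_f$ suffices.

For these fans $\wt=\deg$. Hence
$$\Omega(y)=\eta\,\#\{u\in L(\Delta):|\deg u-y|<\eta\}
=O_\Delta\big((1+y)^{n-1}\big).$$
Proposition \ref{fan} gives $\gap(f)=O_\Delta(N^{n-2})$ on
$U\cap\cN_m(\Delta)$. This set is dense in $\cN_m(\Delta)$, because $U$
is a non-empty open subset of an affine space. When $\Sigma_0$ is
admissible, each $f_\xi$ has the form $g_m$, so $\{g:g_m\in U\}$ is a
non-empty open set as well. Theorem \ref{main} is proved.

\medskip
We next prove Corollary \ref{equi}. By their generating function, the
numbers $Nh_i$ are the sums $h+j_1+\cdots+j_n$, where $h$ is a Hodge
slope of $\Delta$ and $0\leq j_1,\cdots,j_n<N$. So the asserted formula
holds with $h_i$ in place of $\lambda_i$. Let $n_\lambda(y)$ and
$n_h(y)$ count the $i$ with $N\lambda_i\leq y$ and $Nh_i\leq y$
respectively. As $\varepsilon_f$ is a primitive of $n_h-n_\lambda$, we
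have
$$n_\lambda(y)\leq\int_y^{y+1}n_\lambda
=\int_y^{y+1}n_h+\varepsilon_f(y)-\varepsilon_f(y+1)
\leq n_h(y+1)+CN^{n-1}.$$
In the same way $n_\lambda(y)\geq n_h(y-1)-CN^{n-1}$. The corollary
follows.

\medskip
Finally we prove Theorem \ref{dilate}. Here $\Delta=(b/N)\Gamma$, and
implied constants depend only on $\Gamma$. We may assume that $M/b$ is
small, since $\gap(f)=O(b^n)$ in any case. Fix a projective unimodular
refinement of the face fan, with primitive generators $w_\rho$. Let
$k_\rho$ be the largest integer prime to $p$ with
$Mk_\rho w_\rho\in b\Gamma$. Then $v_\rho=k_\rho w_\rho$ and
$p^{i_\rho}=N/M$ define an admissible fan, with $\eta=nN/M$. As
$k_\rho$ is within $2$ of $b/(M\deg_\Gamma w_\rho)$, we have
$$\deg\leq\wt\leq(1+O(M/b))\deg .$$

Let $y\leq nN$. There are $O(b^n)$ points of degree $\leq y$, so the
sum in $\Omega(y)$ is $O(b^nNM/b)$. In each cone write $u=c+\beta$ as
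in \S4. There are $O((b/M)^n)$ choices of $c$. For each of them there
are $O(M^{n-1})$ choices of $\beta$ with $|\wt u-y|<\eta$, since
$\wt(\beta)=|\beta|N/M$. So the second term of $\Omega(y)$ is
$O(Nb^n/M^2)$. Theorem \ref{dilate} now follows from Proposition
\ref{fan}.

\section{The slopes in a tower of surfaces}
In this section we shall prove Theorem \ref{stable}. Let $n=2$, let
$\Delta$ be a lattice polygon, and let $g=\sum a_ux^u\in\cN_1(\Delta)$
have coefficients in $\F_q$.

Regard $\varpi$ as an indeterminate, with $\pi=\varpi^{e/(p-1)}$. The
series $\prod_uE(\pi[a_u]x^u)$ defines, as in \S3, a matrix over
$W(\F_q)[[\varpi]]$ whose row $w$ is divisible by $\tau^{\deg w}$. So
the matrices $K_y$ are defined over $W(\F_q)[[\varpi]][F]$.
Specializing $\pi$ to $\pi_m$ gives the Dwork matrix of $g_m$, whose
invariants we denote by $\delta_m$ and $\nu_m$. Reducing modulo $p$
gives a Dwork matrix over $\F_q[[\varpi]]$, for which we write
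$\nu_\infty$. At level $m$ we have $\val(p)=p^{m-1}$, so the two
coefficient rings have the same quotient modulo $\tau^{p^{m-1}}$.
Therefore
\begin{equation}\label{agree}
\nu_m(y,t)=\nu_\infty(y,t)\qquad\text{for }t\leq p^{m-1}.
\end{equation}

\begin{prop}\label{copy}
Let $Q=p^i$ with $i\geq1$, and let $t=Q-Q/p$. If $\nu_\infty(y,t)>0$,
then $\nu_\infty(y+JQ,t)\geq J+1$ for every integer $J\geq0$.
\end{prop}

We first deduce Theorem \ref{stable} from this proposition. Put
$N=p^{r-1}$. In the formula of Lemma \ref{gap}, at most two values of
$|\beta|$ contribute, and each is taken by at most $y/N+1$ vectors
$\beta$. Hence
\begin{equation}\label{upper}
\delta_r(y)\leq2(y+N)\gap(g_r)\qquad(y\geq0).
\end{equation}

Assume $\gap(g_r)<(r-1)/8$. Put $t_0=0$ and $t_i=p^i-p^{i-1}$ for
$i\geq1$. Suppose that $\nu_r(y,t_{r-1})>0$ for some $y$. By
(\ref{agree}), we have $\nu_\infty(y,t_i)>0$ for $1\leq i\leq r-1$.
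Proposition \ref{copy} and (\ref{agree}) give
$\nu_r(y+JN,t_i)\geq JN/p^i$. So, by Proposition \ref{formula},
$$\delta_r(y+JN)\geq\sum_{i=1}^{r-1}(t_i-t_{i-1})\frac{JN}{p^i}
\geq(r-1)\Big(1-\frac1p\Big)^2JN\geq\frac{r-1}4\,JN .$$
For large $J$ this contradicts (\ref{upper}). Thus
$\nu_r(y,t_{r-1})=0$ for all $y$.

Let $m\geq r$. By (\ref{agree}), $\nu_m(y,t)=\nu_r(y,t)$ for
$t\leq t_{r-1}$, and so both vanish for all $t\geq t_{r-1}$. By
Proposition \ref{formula}, $\delta_m=\delta_r$ on $e^{-1}\Z$. As $e$
may be replaced by any multiple, $\delta_m=\delta_r$ everywhere. By
Lemma \ref{gap}, this equality is equivalent to
$$\frac{\sum_iz^{p^{m-1}\lambda_i(g_m)}}{(1-z^{p^{m-1}})^2}
=\frac{\sum_iz^{p^{r-1}\lambda_i(g_r)}}{(1-z^{p^{r-1}})^2},$$
where $\lambda_i(g_m)$ are the slopes of $L_{g_m}$. These identities
for $m\geq r$ say precisely that $g$ is stable from level $r$.

Conversely, if $g$ is stable from level $r$, then $\delta_m=\delta_r$
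for $m\geq r$. Lemma \ref{gap} and (\ref{upper}) then give
$\gap(g_m)\leq6\gap(g_r)$. This proves (i). For (ii), take $C$ from
Theorem \ref{main}(i) and an integer $r>8C+1$. As $n=2$, we have
$\gap(g_r)\leq C<(r-1)/8$ on a dense open subset of $\cN_1(\Delta)$.
This subset is non-empty, by Lemma \ref{nondeg} applied to $\Sigma_0$.
Theorem \ref{stable} is thus reduced to Proposition \ref{copy}.

\medskip
We now prove Proposition \ref{copy}. We work over
$\cO=\F_q[[\varpi]]$. Let $A$ be the matrix of $\psi_p\circ E_g$ in the
basis $X^u$, where $E_g=\prod_uE(\pi a_ux^u)$. For $j=1,2$ put
$$\theta_j=x_j\frac{\partial}{\partial x_j},\qquad G_j=\pi\theta_j(g),
\qquad\partial_j=\theta_j+G_j+G_j^p+\cdots+G_j^Q .$$
In characteristic $p$ we have
$$\psi_p\theta_j=0,\qquad\theta_j(E_g)=E_g\sum_{l\geq0}G_j^{p^l},\qquad
\psi_p\circ G_j^{p^{l+1}}=(\tau G_j^\sigma)^{p^l}\circ\psi_p ,$$
where $\sigma$ acts on the coefficients. These give the identity of
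matrices
\begin{equation}\label{relation}
A\,\partial_j=-\sum_{l\geq i}(\tau G_j^\sigma)^{p^l}A .
\end{equation}

Let $\cB$ be the right $S$-module of sums $b=\sum_uX^ub_u$ with
$b_u\in S$ tending to $0$. Matrices over $\cO$, and the scalar matrix
$F$, act on the coordinates from the left, and $FG_j=G_j^\sigma F$. Put
$$\cB_y=\{b\in\cB:\val(b_u)\geq\min(\deg u,y)\text{ for all }u\},$$
$$Z(y)=\{b\in\cB:(A-\tau^yF)b\in\tau^t\cB_y\}.$$
Thus $Z(y)$ consists of the solutions of $K_yb\equiv0\pmod{\tau^t}$.
The row $u$ of this congruence shows that
\begin{equation}\label{decay}
\val(b_u)\geq\min(t,\ \deg u-y)\qquad\text{for }b\in Z(y).
\end{equation}
Diagonalizing $K_y^{(t)}$, we see that $\nu_\infty(y,t)$ is the
dimension over $\F_q((F))$ of the image of $Z(y)$ in $\cB/\varpi\cB$.
Let $\iota$ be the automorphism of $S$ which fixes $\cO$ and sends $F$
to $-F$. It acts on $\cB$ through the coordinates, and commutes with
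matrices over $\cO$.

\begin{lemma}\label{raise}
The map $\iota\partial_j$ sends $Z(y)$ into $Z(y+Q)$.
\end{lemma}
{\it Proof. }Let $b\in Z(y)$. Multiplication by $G_j^\sigma$ raises
degrees by at most $1$, so $\tau G_j^\sigma\cB_y\subset\cB_{y+1}$.
Insert $Ab\in\tau^yFb+\tau^t\cB_y$ in (\ref{relation}). The part coming
from $\tau^t\cB_y$ lies in $\tau^t\cB_{y+Q}$. So do the terms with
$l>i$ coming from $\tau^yFb$, because $pQ\geq Q+t$. Hence
$$(A+\tau^{y+Q}F)\partial_jb\equiv\tau^{y+Q}F(\partial_j-G_j^Q)b
\pmod{\tau^t\cB_{y+Q}}.$$

The operator $\partial_j-G_j^Q$ raises degrees by at most $Q/p$. So the
term $X^ub_u$ contributes to the right side only in degrees
$\leq\deg u+Q/p$, and with valuation at least $y+Q+\val(b_u)$. By
(\ref{decay}) this valuation is at least
$$\min(t+y+Q,\ Q+\deg u)=t+\min(y+Q,\ \deg u+Q/p).$$
Thus the right side lies in $\tau^t\cB_{y+Q}$. Applying $\iota$ changes
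the sign of $F$, and the lemma is proved.

\medskip
We have $\cB/\varpi\cB=\bar B\otimes_{\F_q}\F_q((F))$, where $\bar B$
is the graded $\F_q$-algebra with basis $X^u$. In it,
$X^uX^{u'}=X^{u+u'}$ if $\deg(u+u')=\deg u+\deg u'$, and the product is
$0$ otherwise. The reduction $\bar G_j=\sum_{\deg u=1}u_ja_uX^u$ of
$G_j$ is homogeneous of degree $1$.

As $g$ is non-degenerate, the Koszul complex of $\bar G_1,\bar G_2$ on
$\bar B$ is acyclic in positive dimensions (\cite{AS}, or
\cite[Proposition 6.6]{LW} with $m=1$). So $\bar B$ is a free module
over the polynomial ring $\F_q[T_1,T_2]$, with $T_j$ acting as
$\bar G_j$. Consequently $\cB/\varpi\cB$ is a free right module over
$\F_q((F))[T_1,T_2]$, where $T_1,T_2$ are central. This ring has no
zero divisors.

Suppose $\nu_\infty(y,t)>0$. Choose $b\in Z(y)$ with non-zero
reduction, and let $b^0$ be the homogeneous part of highest degree of
that reduction. By Lemma \ref{raise}, the vectors
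$$\iota^J\partial_1^k\partial_2^{J-k}b,\qquad k=0,\cdots,J,$$
lie in $Z(y+JQ)$. The parts of degree $\deg b^0+JQ$ of their reductions
are
$$\bar G_1^{kQ}\bar G_2^{(J-k)Q}\,\iota^J(b^0),\qquad k=0,\cdots,J.$$
These are linearly independent over $\F_q((F))$, because a non-zero
element of a free module over a ring without zero divisors has no
torsion. Hence $\nu_\infty(y+JQ,t)\geq J+1$. This proves Proposition
\ref{copy}, and with it Theorem \ref{stable}.

\end{document}
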